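\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Div}{div}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Fueter strips and the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doan and Rezchikov proved that Fueter strips in the cotangent bundle of a
K\"ahler manifold, with boundary on the zero section and on the graph of the
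differential of a small holomorphic function, correspond to complex gradient
trajectories of that function. We give a simpler proof, which consists of
computing the divergence of one vector field and integrating it over a solid
cylinder. It uses neither Floer's theorem on pseudo-holomorphic strips nor any
decay at infinity, and it establishes the correspondence for all bounded
solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the complexified Floer correspondence of Doan and
Rezchikov \cite{DR}. Let $M$ be a manifold carrying, for each $\tau\in[0,1]$,
three almost complex structures with $I_\tau J_\tau=K_\tau$. The correspondence
concerns solutions of the \emph{Fueter equation}
\begin{equation}\label{Eq_Fueter}
\begin{gathered}
 U\colon[0,1]\times\R^2\to M,\\
 I_\tau(U)\partial_\tau U+J_\tau(U)\partial_sU+K_\tau(U)\partial_tU=0,
\end{gathered}
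\end{equation}
written in coordinates $(\tau,s,t)$. In the program of \cite{DR}, these maps do
for complex Lagrangians what pseudo-holomorphic strips do for real ones.

The model is a theorem of Floer \cite{Flo}. If $f$ is a $C^2$ small function on
a closed manifold $X$, then, for a suitable family of almost complex structures
on $T^*X$, every pseudo-holomorphic strip between the zero section and the
graph of $\rd f$ has the form $\tau\,\rd f(\gamma(t))$, with $\gamma$ a gradient
line of $f$.

Now let $X$ be K\"ahler, with complex structure $I$, and let $f=\Re F$ for a
holomorphic function $F\colon X\to\C$. Write $L_0$ for the zero section of
$M=T^*X$ and $L_1$ for the graph of $\rd f$. A \emph{complex gradient
trajectory} of $F$ is a map $v\colon\R^2\to X$ such that
\begin{equation}\label{Eq_Gradient}
 \partial_tv+I\partial_sv+\nabla f(v)=0 .
\end{equation}
(This is the convention of \cite[\S5.4]{DR}. The reflection $t\mapsto-t$ gives
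the equation in the introduction of that paper.) A \emph{Fueter strip} is a
solution of \eqref{Eq_Fueter} with boundary on $L_0$ and $L_1$ and with the
asymptotics recalled in Section~\ref{Sec_Boundary}. A trajectory with the
analogous asymptotics will be called \emph{connecting}. Solutions are always of
class $C^2$, and a map to $M$ is \emph{bounded} if its image has compact
closure. The following statement contains the main theorem of \cite{DR}.

\begin{theorem}\label{Thm_Main}
Let $X$ be a compact K\"ahler manifold, possibly with boundary. Let
$F\colon X\to\C$ be holomorphic, and suppose that the Hessian of $f=\Re F$ has
operator norm $|\nabla^2f|<2\pi$ everywhere. There is a $\tau$-dependent almost
quaternionic structure $(I_\tau,J_\tau,K_\tau)$ on $T^*X$ for which
\begin{equation}\label{Eq_Lift}
 U(\tau,s,t)=\tau\,\rd f(v(s,t))
\end{equation}
defines a bijection between complex gradient trajectories $v$ of $F$ and bounded
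solutions $U$ of \eqref{Eq_Fueter} with boundary on $L_0$ and $L_1$. It
restricts to a bijection between connecting trajectories and Fueter strips.
\end{theorem}

\begin{remark}
The almost quaternionic structure is the one constructed in \cite{DR}, and the
theorem proved there is the last sentence above, for $F$ small in $C^2$. That
paper also treats a modified equation on almost Hermitian manifolds. We
recover this extension in Section~\ref{Sec_AlmostComplex} by changing one line
of the proof, with a correction to the order of two operators in the equation
(Remark~\ref{Rem_Order}).
\end{remark}

The task is to show that the section $\xi=U-\tau\,\rd f$ vanishes. We write down
a vector field $Z$ on $[0,1]\times\R^2$, zero on the boundary, and a function
$e\geq0$ which controls $|\xi|^2$, such that for bounded solutions
\[
 \Div Z\geq c\,e \qquad\text{and}\qquad |Z|\leq C\sqrt e
\]
with $c,C>0$. Since the length of a circle in $\R^2$ grows only linearly with
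its radius, these two inequalities force $e=0$.

The only earlier proof known to us is the original one \cite[\S\S5.3--5.4]{DR}.
It derives a Weitzenb\"ock formula for $\xi$ from the linearized Cauchy--Riemann
operator and its adjoint, and integrates it by parts over all of
$[0,1]\times\R^2$. That integration relies on the decay of $\xi$ at infinity.
The assertion that $\xi\to0$ as $s\to\pm\infty$ is Floer's theorem for the
limiting strips. Discarding the boundary terms requires, in addition, a rate of
decay or a limiting argument, which is left to the reader. If one integrates our
identity and discards the boundary terms, one gets the integral formula of
\cite{DR}. The simplification comes from keeping the boundary term, because it
is controlled by the integrand itself. The ends then never have to be analyzed,
and Floer's theorem becomes a by-product (Appendix~\ref{Sec_Real}).

\begin{center}
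\begin{tabular}{c|c}
 Proof in \cite{DR} & Proof in this paper\\ \hline
 linearized operator, Weitzenb\"ock formula & product rule\\
 Poincar\'e inequality & completing a square\\
 integration over a non-compact domain & integration over a compact cylinder\\
 Floer's theorem and decay of $\xi$ & boundedness of $\xi$
\end{tabular}
\end{center}

The proofs below quote no results from the literature, but several of the ideas
have earlier sources.
\begin{itemize}
\item The reduction to a first order system for $\xi$ and the projection of $U$
is taken from \cite{DR}, which follows \cite{Flo}.
\item Floer's proof shows that $\int_0^1|\xi|^2\,\rd\tau$ is a convex function
of $t$. Iacovino \cite{Iac} reads its derivative as a symplectic action and
combines this with Stokes' theorem. Our vector field is a complex version of
that action.
\item Energy identities for Fueter maps go back to Hohloch, Noetzel and Salamon
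\cite{HNS}. Esfahani and Santiago Alvarez \cite{ES} apply Stokes' theorem to two
of the three symplectic forms to show that Fueter sections over a closed
manifold $\Sigma\times S^1$ are $S^1$-invariant.
\item Completing a square with a tangent function is the classical proof of
Wirtinger's inequality \cite[Chapter~VII]{HLP}. The differential inequality
which ends our argument is a standard way of proving Liouville theorems. In
particular, it is known that $\Div Y=|Y|^2$ has no non-zero $C^1$ solution on
the plane; see \cite{Mil}.
\end{itemize}

Section~\ref{Sec_Fueter} recalls the setting, Section~\ref{Sec_Proof} proves
Theorem~\ref{Thm_Main}, and Section~\ref{Sec_AlmostComplex} deals with almost
Hermitian manifolds.

\section{The Fueter equation in cotangent bundles}\label{Sec_Fueter}

This section defines the objects in Theorem~\ref{Thm_Main} and writes the
equation in components.

\subsection{Almost quaternionic structures}

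Use the metric to identify $M=T^*X$ with $TX$, so that $\rd f$ becomes
$\nabla f$. The Levi-Civita connection identifies the velocity of a curve
$(x,\zeta)$ in $M$ with the pair $(\dot x,\nabla\zeta)\in T_xX\oplus T_xX$. On
such pairs set
\[
 I(p,q)=(Ip,-Iq),\qquad J(p,q)=(-q,p),\qquad K(p,q)=(-Iq,-Ip).
\]
Let $\varphi_\tau(x,\zeta)=(x,\zeta+\tau\nabla f(x))$ be the flow of the vector
field $(0,\nabla f)$, and define $(I_\tau,J_\tau,K_\tau)$ as the push-forward of
$(I,J,K)$ by $\varphi_\tau$.

Any map $U\colon[0,1]\times\R^2\to M$ can be written uniquely as
$U=\varphi_\tau(v,\xi)$, where $v\colon[0,1]\times\R^2\to X$ and $\xi$ is a
section of $v^*TX$. The inverse of $(\varphi_\tau)_*$ takes $\partial_\tau U$,
$\partial_sU$, $\partial_tU$ to
\[
 (\partial_\tau v,\ \nabla_\tau\xi+\nabla f(v)),\qquad
 (\partial_sv,\nabla_s\xi),\qquad(\partial_tv,\nabla_t\xi).
\]
Apply $I,J,K$ respectively, add, and multiply the two components by $-I$ and
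$I$. This turns \eqref{Eq_Fueter} into the system
\begin{align}
 \nabla_t\xi-I\nabla_s\xi&=\partial_\tau v,\label{Eq_First}\\
 \nabla_\tau\xi+\partial_tv+I\partial_sv&=-\nabla f(v).\label{Eq_Second}
\end{align}
For $\xi=0$ it says that $v$ is independent of $\tau$ and solves
\eqref{Eq_Gradient}. Thus \emph{the solutions with $\xi=0$ are exactly the lifts
\eqref{Eq_Lift} of complex gradient trajectories.}

\subsection{Boundary conditions}\label{Sec_Boundary}

The map $U$ has \emph{boundary on $L_0$ and $L_1$} if $U(0,s,t)\in L_0$ and
$U(1,s,t)\in L_1$ for all $(s,t)$, that is, if
\begin{equation}\label{Eq_Boundary}
 \xi=0\quad\text{for }\tau=0,1.
\end{equation}
Following \cite[\S3.3]{DR}, a solution of this kind is a Fueter strip if
$\partial_sU(\tau,\cdot,\cdot)\in L^1\cap L^2$ for each $\tau$, and
\[
 \lim_{s\to\pm\infty}U=u_\pm\ \text{ in }C^1(\R\times[0,1]),\qquad
 \lim_{t\to\pm\infty}U=p_\pm\ \text{ in }C^1_{\mathrm{loc}}([0,1]\times\R).
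\]
Here $p_\pm\in L_0\cap L_1$, and $u_\pm(t,\tau)$ are $s$-independent solutions,
or equivalently $J_\tau$-antiholomorphic strips, running from $p_-$ to $p_+$. A
complex gradient trajectory is connecting if it satisfies the same three
conditions, with $p_\pm$ critical points of $f$ and with $u_\pm$ replaced by
flow lines $\gamma_\pm(t)$ of $-\nabla f$ from $p_-$ to $p_+$.

\begin{lemma}\label{Lem_Bounded}
Every Fueter strip is bounded.
\end{lemma}

\begin{proof}
The strips $u_\pm$ have limits at both ends, so they are bounded. By uniform
convergence, $U$ is bounded on a region $\{|s|\geq S\}$. On $\{|s|\leq S\}$ it is
continuous and tends uniformly to $p_\pm$ as $t\to\pm\infty$, so it is bounded
there too.
\end{proof}

\section{Complexified Floer correspondence}\label{Sec_Proof}

We now show that bounded solutions have $\xi=0$ and deduce
Theorem~\ref{Thm_Main}.

\subsection{A divergence identity}

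Put $\kappa=\max_X|\nabla^2f|$ and fix $\mu$ with $\kappa/2<\mu<\pi$. The
function $h(\tau)=\mu\tan(\mu(\tau-\frac12))$ is smooth on $[0,1]$ and satisfies
$h'=h^2+\mu^2$. Given a pair $(v,\xi)$, set
\[
 a=\partial_\tau v,\qquad b=\nabla_\tau\xi+h\xi,\qquad
 e=|a|^2+|b|^2+\mu^2|\xi|^2,
\]
and consider the $C^1$ vector field
\[
 Z=\ip{\xi}{b}\,\partial_\tau+\ip{\xi}{Ia}\,\partial_s+\ip{\xi}{a}\,\partial_t
 \qquad\text{on }[0,1]\times\R^2 .
\]

\begin{lemma}\label{Lem_Divergence}
If $(v,\xi)$ solves \eqref{Eq_First} and \eqref{Eq_Second}, then
\[
 \Div Z=e-\ip{\xi}{\nabla_a\nabla f}\geq c\,e,
 \qquad\text{where } c=1-\frac{\kappa}{2\mu}>0.
\]
\end{lemma}

\begin{proof}
The connection is torsion-free, so $\nabla_sa=\nabla_\tau\partial_sv$ and
$\nabla_ta=\nabla_\tau\partial_tv$. As $I$ is parallel and skew-symmetric, and
$h'=h^2+\mu^2$, the product rule gives
\begin{align}
 \partial_s\ip{\xi}{Ia}+\partial_t\ip{\xi}{a}
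  &=\ip{\nabla_t\xi-I\nabla_s\xi}{a}
    +\ip{\xi}{\nabla_\tau(\partial_tv+I\partial_sv)},\label{Eq_Planar}\\
 \partial_\tau\ip{\xi}{b}
  &=|b|^2+\mu^2|\xi|^2+\ip{\xi}{\nabla_\tau\nabla_\tau\xi}.\notag
\end{align}
Add the two lines. By \eqref{Eq_First}, the first term on the right is $|a|^2$.
By \eqref{Eq_Second}, the last terms of the two lines sum to
$-\ip{\xi}{\nabla_a\nabla f}$. This proves the identity. The inequality follows
from $\kappa|a||\xi|\leq\frac{\kappa}{2\mu}(|a|^2+\mu^2|\xi|^2)$.
\end{proof}

\subsection{Bounded solutions}

\begin{proposition}\label{Prop_Liouville}
If $(v,\xi)$ solves \eqref{Eq_First}--\eqref{Eq_Boundary} and $|\xi|$ is bounded,
then $\xi=0$.
\end{proposition}

\begin{proof}
Since $|\xi|$ is bounded, $|Z|\leq C\sqrt e$ for some $C>0$. Let
$D_R\subset\R^2$ be the disc of radius $R$ about the origin, and put
\[
 E(R)=\int_{[0,1]\times D_R}e,\qquad\text{so that}\qquad
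 E'(R)=\int_{[0,1]\times\partial D_R}e .
\]
By \eqref{Eq_Boundary}, $Z$ vanishes for $\tau=0,1$. Lemma~\ref{Lem_Divergence},
the divergence theorem and the Cauchy--Schwarz inequality therefore yield
\begin{equation}\label{Eq_Flux}
 c\,E(R)\leq\int_{[0,1]\times D_R}\Div Z
 \leq\int_{[0,1]\times\partial D_R}|Z|\leq C\sqrt{2\pi R\,E'(R)} .
\end{equation}
Suppose that $E(R_0)>0$. Then for all $R\geq R_0$ we have $E(R)>0$ and
\[
 \Big(-\frac1E\Big)'=\frac{E'}{E^2}\geq\frac{c^2}{2\pi C^2}\cdot\frac1R .
\]
Hence the negative function $-1/E$ tends to $+\infty$, which is absurd. So $E$
vanishes identically, and with it $e$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
As $X$ is compact, $U$ is bounded exactly when $|\xi|$ is. By
Proposition~\ref{Prop_Liouville}, the bounded solutions with boundary on $L_0$
and $L_1$ are the solutions with $\xi=0$, that is, the lifts \eqref{Eq_Lift} of
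complex gradient trajectories. The trajectory is recovered as $v=U|_{\tau=0}$.
This proves the first assertion.

By Lemma~\ref{Lem_Bounded}, every Fueter strip is such a lift. The map
$(\tau,x)\mapsto\tau\,\rd f(x)$ is smooth on the compact space $[0,1]\times X$,
so the three conditions of Section~\ref{Sec_Boundary} pass from $v$ to $U$, with
$u_\pm=\tau\,\rd f(\gamma_\pm(t))$. They pass from $U$ to $v$ by restriction to
$\tau=0$. Finally, by \eqref{Eq_First} and \eqref{Eq_Second}, the map
$\tau\,\rd f(\gamma_\pm(t))$ is a solution exactly when $\gamma_\pm$ is a flow
line of $-\nabla f$.
\end{proof}

\begin{remark}
Boundedness cannot be omitted from the first assertion of
Theorem~\ref{Thm_Main}. On a flat elliptic curve with $F=0$, a solution of
\eqref{Eq_First}--\eqref{Eq_Boundary} is given by
\[
 v=-\cos(\pi\tau)\exp(\pi t),\qquad \xi=\sin(\pi\tau)\exp(\pi t).
\]
\end{remark}

\begin{remark}
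The proof of Proposition~\ref{Prop_Liouville} works for every smooth function
$f$ with $|\nabla^2f|<2\pi$, and in this generality the constant is optimal. On
the closed unit disc in $\C$, the function $f(z)=\pi|z|^2$ has
$|\nabla^2f|=2\pi$ and admits the bounded solution
\[
 v=-\cos(\pi\tau)\exp(i\pi s),\qquad \xi=\sin(\pi\tau)\exp(i\pi s).
\]
\end{remark}

\begin{problem}
Decide whether $2\pi$ remains optimal among real parts of holomorphic functions.
\end{problem}

\section{Almost Hermitian manifolds}\label{Sec_AlmostComplex}

The K\"ahler condition entered the argument only through \eqref{Eq_Planar}. In
this section we remove it.

Let $(X,g,I)$ be almost Hermitian. Let $\nabla$ be any connection preserving $g$
and $I$, with torsion $T(p,q)=\nabla_pq-\nabla_qp-[p,q]$, and let $\nabla^2f$
denote the endomorphism $p\mapsto\nabla_p\nabla f$. Define an endomorphism of
$v^*TX$ by
\[
 B_v\eta=T(\eta,\partial_tv)+I\,T(\eta,\partial_sv),
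\]
and write $B_v^*$ for its pointwise transpose. The \emph{modified Fueter
equation} consists of \eqref{Eq_Second} together with
\begin{equation}\label{Eq_Modified}
 \nabla_t\xi-I\nabla_s\xi-B_v^*\xi=\partial_\tau v .
\end{equation}
The new term is linear in $\xi$ and in the torsion.

\begin{theorem}\label{Thm_AlmostComplex}
Let $X$ be a compact almost Hermitian manifold, possibly with boundary, and let
$F\colon X\to\C$ be holomorphic, with $f=\Re F$ satisfying $|\nabla^2f|<2\pi$.
The bounded solutions of the modified Fueter equation with boundary condition
\eqref{Eq_Boundary} are exactly the pairs $(v,0)$ in which $v$ is independent of
$\tau$ and is a complex gradient trajectory of $F$. In particular, every
solution with the boundary conditions and asymptotics of
Section~\ref{Sec_Boundary} has this form.
\end{theorem}

\begin{proof}
By the definition of torsion,
$\nabla_ta+I\nabla_sa=\nabla_\tau(\partial_tv+I\partial_sv)-B_va$. So
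\eqref{Eq_Planar} is replaced by
\[
 \partial_s\ip{\xi}{Ia}+\partial_t\ip{\xi}{a}
 =\ip{\nabla_t\xi-I\nabla_s\xi-B_v^*\xi}{a}
  +\ip{\xi}{\nabla_\tau(\partial_tv+I\partial_sv)} .
\]
By \eqref{Eq_Modified}, the first term on the right is again $|a|^2$. The proofs
of Lemma~\ref{Lem_Bounded}, Lemma~\ref{Lem_Divergence} and
Proposition~\ref{Prop_Liouville} are otherwise unchanged. For $\xi=0$ the system
reduces to $\partial_\tau v=0$ and \eqref{Eq_Gradient}.
\end{proof}

\begin{remark}\label{Rem_Order}
To compare with \cite[\S5.4]{DR}, let $L_v$ be the linearization of
$v\mapsto\partial_sv-I\partial_tv$ and $L_v^*$ its formal adjoint. Then
$IL_v=\nabla_t+I\nabla_s+B_v$, so \eqref{Eq_Modified} reads
$\partial_\tau v=L_v^*I\xi$. The equation printed in \cite{DR} is
$\partial_\tau v=IL_v^*\xi$. The two agree whenever $L_v$ is complex linear, and
in particular in the setting of Theorem~\ref{Thm_Main}. In general they differ
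by the sign of the antilinear part of the torsion term. The order used here is
also the one required by the Weitzenb\"ock argument of \cite{DR}: it produces the
non-negative operator $-IL_vL_v^*I=(IL_v)(IL_v)^*$, whereas the other order
produces $-IL_vIL_v^*$. We make no claim about the other order when the two
differ.
\end{remark}

\appendix
\section{The real case}\label{Sec_Real}

Let $X$ be a closed Riemannian manifold and $f$ a smooth function with
$|\nabla^2f|<2\pi$. The structure $J_\tau$ is still defined, and the equation
$\partial_tu-J_\tau\partial_\tau u=0$ is the system \eqref{Eq_First},
\eqref{Eq_Second} with the terms containing $I$ deleted. Delete the
$s$-component of $Z$ as well, and replace $D_R$ by $[-R,R]$. Then
\eqref{Eq_Flux} holds with $2$ in place of $2\pi R$, and again $\xi=0$ for
every bounded strip with boundary on $L_0$ and $L_1$. This is Floer's theorem.

In the real case $\ip{\xi}{a}=\frac12\partial_t|\xi|^2$, so
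Lemma~\ref{Lem_Divergence}, integrated over $\tau$, is Floer's convexity
inequality. In the K\"ahler case \eqref{Eq_First} gives instead
\[
 \partial_s\ip{\xi}{Ia}+\partial_t\ip{\xi}{a}
 =\tfrac12(\partial_s^2+\partial_t^2)|\xi|^2
  +2\ip{\nabla_s\xi}{I\nabla_t\xi}+\ip{\xi}{I[\nabla_s,\nabla_t]\xi}.
\]
The last term is a curvature term with no sign in general, which obstructs a
direct maximum principle for $\int_0^1|\xi|^2\,\rd\tau$. This is why we work with
$\ip{\xi}{a}$ and $\ip{\xi}{Ia}$. Up to sign, their integrals over $\tau$ are the
real and imaginary parts of the holomorphic symplectic action of the path
$\tau\mapsto(v,\xi)$.

\begin{thebibliography}{HNS09}
\small

\bibitem[DR22]{DR}
A.~Doan and S.~Rezchikov, \emph{Holomorphic Floer theory and the Fueter
equation}, arXiv:2210.12047 (2022).

\bibitem[ES26]{ES}
S.~Habibi Esfahani and D.~A.~Santiago Alvarez, \emph{Dimensional reduction of
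Fueter sections}, arXiv:2612.18522 (2026).

\bibitem[Flo89]{Flo}
A.~Floer, \emph{Witten's complex and infinite dimensional Morse theory},
J.~Differential Geom. \textbf{30} (1989), 207--221.

\bibitem[HLP52]{HLP}
G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, second
edition, Cambridge University Press, 1952.

\bibitem[HNS09]{HNS}
S.~Hohloch, G.~Noetzel and D.~A.~Salamon, \emph{Hypercontact structures and
Floer homology}, Geom. Topol. \textbf{13} (2009), 2543--2617.

\bibitem[Iac08]{Iac}
V.~Iacovino, \emph{A simple proof of a theorem of Fukaya and Oh},
arXiv:0812.0129 (2008).

\bibitem[Mil]{Mil}
C.~Miller, \emph{Divergence and square of norm}, MODNET preprint 26-06.

\end{thebibliography}

\end{document}
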